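\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}_{\mu}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[A short proof of a uniqueness theorem]{A Short Proof of Wang's Uniqueness Theorem in CR Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X. Wang classified the positive solutions of an equation of CR Yamabe type on
closed torsion-free pseudohermitian manifolds with a positive lower bound on
the Ricci curvature. We give a short, self-contained proof. The equation is
written in two ways, once for a logarithm of the solution and once for a power
of it. The Jerison--Lee identity then follows from three commutation formulas,
and in the equality case a linear coordinate of the sphere can be written down
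explicitly.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^{2m+1},\theta)$, $m\geq1$, be a closed pseudohermitian manifold, always
assumed connected and strictly pseudoconvex. We are concerned with smooth
positive solutions of
\begin{equation}
-\Delta_{b}f+\lambda f=f^{(m+2)/m}, \label{eq}
\end{equation}
where $\lambda>0$. On the standard sphere $(\mathbb{S}^{2m+1},\theta_{c})$ with
$\lambda=m^{2}/4$, a solution gives a contact form $f^{2/m}\theta_{c}$ of
constant scalar curvature. Pulling back $\theta_{c}$ by CR automorphisms
produces the solutions
\begin{equation}
f_{t,\xi}(z)=\left(\frac{m}{2}\right)^{m}
\left|\cosh t+(\sinh t)\,z\cdot\bar{\xi}\right|^{-m},
\qquad t\geq0,\ \xi\in\mathbb{S}^{2m+1}. \label{bubble}
\end{equation}
Jerison and Lee \cite{JL} showed that there are no others, by exhibiting a
vector field whose divergence is a sum of squares. This is the CR counterpart
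of Obata's theorem \cite{O2} on conformal metrics of constant scalar curvature.
Wang \cite{W1} extended it to torsion-free manifolds of constant Ricci
curvature.

In Riemannian geometry a lower bound on the Ricci curvature is enough, as
Bidaut-V\'{e}ron and V\'{e}ron \cite{BVV} proved. The main result of \cite{W2}
is that the same holds in CR geometry.

\begin{theorem}
\label{main}(\cite{W2}) Assume that the closed manifold $(M^{2m+1},\theta)$ has
vanishing torsion and that
$R_{\alpha\bar{\beta}}\geq\frac{m+1}{2}\delta_{\alpha\beta}$. If
$0<\lambda\leq m^{2}/4$ and \eqref{eq} has a nonconstant positive solution $f$,
then $\lambda=m^{2}/4$ and there is a CR isometry from $(M,\theta)$ to
$(\mathbb{S}^{2m+1},\theta_{c})$ which carries $f$ to some $f_{t,\xi}$ with
$t>0$.
\end{theorem}

(The arXiv version of \cite{W2} misprints the exponent in \eqref{bubble} as
$-1/m$.)

The Jerison--Lee identity has been derived in two ways. The geometric
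derivation \cite{JL,W1} takes place in the unknown structure $f^{2/m}\theta$.
It uses the transformation laws for curvature and torsion and the Bianchi
identities, and it assumes that $\theta$ is Einstein. The other derivation
keeps $\theta$ fixed, and is the one used for Theorem \ref{main}. There one
computes the divergences of three vector fields, the last of which requires
differentiating the nonlinear equation along the Reeb field. One then expands a
given combination of the three and checks that many cross terms cancel or are
imaginary. See \cite{W2}, and Ma and Ou \cite{MO} for the Heisenberg group. Ma,
Ou and Wu \cite{MOW} showed how to find such combinations by undetermined
coefficients. The method of Frank and Lieb \cite{FL} avoids the identity, but
it treats only minimizers on the sphere.

We keep $\theta$ fixed and dispense with the long computation. Write
$f=(m/2)^{m}e^{-mu/2}$, $\kappa=4\lambda/m^{2}$ and
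$Lv=v_{\alpha\bar{\alpha}}$, and let $T$ be the Reeb field. For a complex
function $k$ of first order in $u$, equation \eqref{eq} takes each of the forms
\[
Lu=\frac{m}{2}(k-\kappa),\qquad
\Big(L+iT+\frac{m+1}{2}\kappa\Big)e^{u}=\frac{m+2}{2}e^{u}k-\frac{1}{2}.
\]
The operators $L$ and $L+iT$ are exactly those which occur in the divergences
of $v_{\alpha\bar{\beta}}$ and $v_{\alpha\beta}$, so each form gives a Bochner
formula at once. The two formulas have the same error term, up to a factor. To
evaluate it we need only know that $L\bar{k}$ is real, and this holds because
$L$ commutes with $\bar{L}$. This remark replaces the third divergence
computation of \cite{W2}, and it does the work of the Bianchi identity in
\cite{JL} with no condition on the Ricci curvature.

The equality case also becomes shorter. For it \cite{W2} refers to \cite{W1},
where one passes to the universal cover, constructs a pluriharmonic conjugate
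of $u$, and applies a lemma on Einstein metrics. We show instead that
$e^{u}\bar{k}$ minus a constant satisfies the Hessian equation of Obata
\cite{O1} on $M$ itself. Apart from standard facts about the Tanaka--Webster
connection, Obata's theorem on this equation is the only result we quote.

The identity we arrive at is not new: it is that of \cite{JL,W2}. The
quantities $k,D,E,U$ below, and the way the three formulas are weighted and
added, are adapted from the geometric argument of Jerison and Lee as presented
in \cite{W1}. The first form of the equation and its Bochner formula appear in
\cite{MO} for the Heisenberg group, and the idea of finishing with a Riemannian
Hessian equation is from \cite{W1}. What we contribute is the short proof of
Lemma \ref{div} and the direct treatment of the equality case.

Section 2 fixes the notation and characterizes the sphere by its linear
functions. The identity is derived in Section 3 and Theorem \ref{main} is
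proved in Section 4. We end with a question about subcritical exponents.

\section{The model case}

We use the conventions of \cite{W2}. Let $\{T_{\alpha}\}$ be a local frame of
$T^{1,0}M$ with $d\theta(T_{\alpha},T_{\bar{\beta}})=i\delta_{\alpha\beta}$,
and let $T_{0}=T$. Subscripts on a function denote covariant derivatives for
the Tanaka--Webster connection $\nabla$, taken from left to right. Repeated
indices are summed, and
$\Delta_{b}v=v_{\alpha\bar{\alpha}}+v_{\bar{\alpha}\alpha}$. We write
$\partial v=(v_{\alpha})$ and
$\langle X,Y\rangle=X_{\alpha}\overline{Y_{\alpha}}$.

From now on the torsion vanishes. The standard commutation formulas
\cite[Lemma 2.3]{L} then give, for any complex function $v$,
\begin{gather}
v_{\alpha\beta}=v_{\beta\alpha},\qquad v_{0\alpha}=v_{\alpha0},\qquad
v_{\alpha\bar{\beta}}-v_{\bar{\beta}\alpha}=iv_{0}\delta_{\alpha\beta},
\label{c0}\\
v_{\alpha\beta\bar{\alpha}}=(Lv+iv_{0})_{\beta}+R_{\beta\bar{\gamma}}v_{\gamma},
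\label{c1}\\
v_{\alpha\bar{\beta}\bar{\alpha}}=(Lv)_{\bar{\beta}}, \label{c2}
\end{gather}
where $Lv=v_{\alpha\bar{\alpha}}=\frac{1}{2}(\Delta_{b}+imT)v$. By \eqref{c0},
a real function with $\partial v=0$ is constant. The flow of $T$ preserves
$\theta$ and the CR structure, so $T$ commutes with $\Delta_{b}$ and
\begin{equation}
L\bar{L}=\tfrac{1}{4}\left(\Delta_{b}^{2}+m^{2}T^{2}\right). \label{c3}
\end{equation}
In particular $L\bar{L}$ is a real operator. This is the torsion-free case of
the familiar fact that the CR Paneitz operator is real, cf.\ \cite{GL}.

Let $J$ be the complex structure of $\ker\theta$, extended by $JT=0$, and let
$g=\theta^{2}+d\theta(\cdot,J\cdot)$ be the adapted metric. On the unit sphere
in $\mathbb{C}^{m+1}$ with
$\theta_{c}=2\sum(x_{j}dy_{j}-y_{j}dx_{j})$ we have $T(z)=\frac{i}{2}z$ and
$g=4g_{0}$, where $g_{0}$ is the metric of curvature one. The complex linear
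functions satisfy
\begin{equation}
F_{\bar{\alpha}}=0,\qquad F_{\alpha\beta}=0,\qquad F_{0}=\tfrac{i}{2}F,
\label{lin}
\end{equation}
and this system characterizes the sphere.

\begin{lemma}
\label{sphere}If a closed torsion-free $(M,\theta)$ carries a solution
$F\not\equiv0$ of \eqref{lin}, then it is CR isometric to
$(\mathbb{S}^{2m+1},\theta_{c})$, and $F=\rho\,z\cdot\bar{\xi}$ for some
$\rho>0$ and $\xi\in\mathbb{S}^{2m+1}$.
\end{lemma}

\begin{proof}
The Levi-Civita connection of $g$ is
\[
\nabla_{X}^{g}Y=\nabla_{X}Y-\tfrac{1}{2}d\theta(X,Y)T
+\tfrac{1}{2}\left(\theta(X)JY+\theta(Y)JX\right),
\]
since the right side is metric and torsion-free. Hence the Riemannian Hessian
$H$ of $F$ has the components
\begin{align*}
H(T_{\alpha},T_{\beta})&=F_{\beta\alpha}=0, &
H(T_{\alpha},T)&=F_{0\alpha}-\tfrac{i}{2}F_{\alpha}=0,\\
H(T_{\bar{\alpha}},T_{\bar{\beta}})&=F_{\bar{\beta}\bar{\alpha}}=0, &
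H(T_{\bar{\alpha}},T)&=F_{0\bar{\alpha}}+\tfrac{i}{2}F_{\bar{\alpha}}=0,\\
H(T,T)&=F_{00}=-\tfrac{1}{4}F, &
H(T_{\alpha},T_{\bar{\beta}})&=F_{\bar{\beta}\alpha}
+\tfrac{i}{2}F_{0}\delta_{\alpha\beta}=-\tfrac{1}{4}F\delta_{\alpha\beta}.
\end{align*}
Thus $H=-\frac{1}{4}Fg$. Obata's theorem \cite{O1} states that a closed
connected Riemannian manifold of dimension at least two, with a real function
$v\not\equiv0$ of Hessian $-\frac{1}{4}vg$, is a round sphere of radius $2$.
So $(M,g)=(\mathbb{S}^{2m+1},4g_{0})$, and $F$, being a first eigenfunction, is
the restriction of an $\mathbb{R}$-linear function.

As $\nabla^{g}T=\frac{1}{2}J$ is skew, $T$ is a unit Killing field. Therefore
$T(z)=\frac{1}{2}Sz$ with $S$ skew and orthogonal, and in suitable orthonormal
coordinates $S$ is multiplication by $i$. Then $\theta=g(T,\cdot)$ and
$J=2\nabla^{g}T$ are the standard ones. Finally, $F_{0}=\frac{i}{2}F$ says that
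$F(iz)=iF(z)$, so $F$ is complex linear.
\end{proof}

For the solutions \eqref{bubble} we have
$e^{u}=|\cosh t+(\sinh t)z\cdot\bar{\xi}|^{2}$. Here
$(e^{u})_{\alpha\beta}=0$, and $u$ is pluriharmonic, so that
$u_{\alpha\bar{\beta}}$ is a multiple of $\delta_{\alpha\beta}$. We aim to
prove these two properties for an arbitrary solution.

\section{Deriving the Jerison--Lee identity}

Let $f=(m/2)^{m}e^{-mu/2}$ solve \eqref{eq} on a closed torsion-free
$(M,\theta)$. Put
\[
\kappa=\frac{4\lambda}{m^{2}},\qquad\phi=e^{u},\qquad
k=|\partial u|^{2}+\frac{1}{2}e^{-u}+\frac{\kappa}{2}+iu_{0}.
\]
Since
$f^{-1}\Delta_{b}f=-\frac{m}{2}\Delta_{b}u+\frac{m^{2}}{2}|\partial u|^{2}$,
the equation says that $\Delta_{b}u=m(\re k-\kappa)$, that is,
\begin{equation}
Lu=\frac{m}{2}(k-\kappa). \label{e1}
\end{equation}
Since $L\phi+i\phi_{0}=\phi\,(Lu+|\partial u|^{2}+iu_{0})$, it also says that
\begin{equation}
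L\phi+i\phi_{0}=\frac{m+2}{2}\phi k-\frac{m+1}{2}\kappa\phi-\frac{1}{2}.
\label{e2}
\end{equation}
The two tensors suggested by the sphere are
\begin{align*}
D_{\alpha\beta}&=\phi^{-1}\phi_{\alpha\beta}
=u_{\alpha\beta}+u_{\alpha}u_{\beta},\\
E_{\alpha\bar{\beta}}
&=u_{\alpha\bar{\beta}}-\tfrac{1}{2}(k-\kappa)\delta_{\alpha\beta}
=u_{\bar{\beta}\alpha}-\tfrac{1}{2}(\bar{k}-\kappa)\delta_{\alpha\beta}.
\end{align*}
The two expressions for $E$ agree by \eqref{c0} and show that $E$ is hermitian.
It is trace-free by \eqref{e1}. We also set
\begin{gather*}
a_{\alpha}=D_{\alpha\beta}u_{\bar{\beta}},\qquad
b_{\alpha}=E_{\alpha\bar{\beta}}u_{\beta},\qquad
U=\partial\bar{k}-2b,\\
Q=R_{\alpha\bar{\beta}}u_{\bar{\alpha}}u_{\beta}
-\frac{m+1}{2}\kappa|\partial u|^{2}.
\end{gather*}
Note that $\langle b,\partial u\rangle$ is real, because $E$ is hermitian.

\begin{lemma}
\label{grad}The derivatives of $k$ are given by
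\[
\partial\bar{k}=2b+U,\qquad\partial k+k\,\partial u=2a-U.
\]
\end{lemma}

\begin{proof}
The first formula is the definition of $U$. Next,
\[
(|\partial u|^{2})_{\alpha}
=u_{\beta\alpha}u_{\bar{\beta}}+u_{\bar{\beta}\alpha}u_{\beta}
=a_{\alpha}-|\partial u|^{2}u_{\alpha}
+b_{\alpha}+\tfrac{1}{2}(\bar{k}-\kappa)u_{\alpha}.
\]
Adding $(\frac{1}{2}e^{-u})_{\alpha}$ gives
$\partial\re k=a+b+(\frac{1}{2}\bar{k}-\re k)\partial u$. In other words
$\partial k+\partial\bar{k}=2a+2b-k\,\partial u$, and the second formula
follows.
\end{proof}

We integrate against $d\mu=e^{(1-m)u}\,\theta\wedge(d\theta)^{m}$. The
associated divergence of a $(1,0)$-form $X$ is
$\dv X=X_{\alpha,\bar{\alpha}}-(m-1)\langle X,\partial u\rangle$, and for every
complex function $v$ the divergence theorem gives
\begin{equation}
\int_{M}\left(\bar{v}\,\dv X+\langle X,\partial v\rangle\right)d\mu=0.
\label{ibp}
\end{equation}
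Each of the formulas \eqref{c1}, \eqref{c2}, \eqref{c3} is now used once.

\begin{lemma}
\label{div}The forms $a$, $b$ and $U$ satisfy
\begin{align}
\dv a&=|D|^{2}+Q+\langle a,\partial u\rangle
-\frac{m+2}{2}\langle U,\partial u\rangle,\label{da}\\
\dv b&=|E|^{2}+\frac{m-1}{2}\langle\partial u,U\rangle,\label{db}\\
\operatorname{Im}\dv U&=0.\label{dU}
\end{align}
\end{lemma}

\begin{proof}
We have $\phi^{2}a_{\alpha}=\phi_{\alpha\beta}\phi_{\bar{\beta}}$, so
\eqref{c1} and \eqref{e2} give
\[
\phi^{-2}(\phi^{2}a_{\alpha})_{,\bar{\alpha}}
=|D|^{2}+\phi^{-2}\phi_{\alpha\beta\bar{\alpha}}\phi_{\bar{\beta}}
=|D|^{2}+Q+\frac{m+2}{2}\langle\partial k+k\,\partial u,\partial u\rangle.
\]
The left side is $\dv a+(m+1)\langle a,\partial u\rangle$, and
$\partial k+k\,\partial u=2a-U$. This proves \eqref{da}.

By \eqref{c2} and \eqref{e1},
$E_{\alpha\bar{\beta},\bar{\alpha}}=\frac{m-1}{2}k_{\bar{\beta}}$. As $E$ is
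hermitian and trace-free,
\[
b_{\alpha,\bar{\alpha}}
=E_{\alpha\bar{\beta}}u_{\beta\bar{\alpha}}
+\frac{m-1}{2}k_{\bar{\beta}}u_{\beta}
=|E|^{2}+\frac{m-1}{2}\langle\partial u,\partial\bar{k}\rangle.
\]
Subtracting
$(m-1)\langle b,\partial u\rangle=(m-1)\langle\partial u,b\rangle$ proves
\eqref{db}.

Finally, by \eqref{db} and $\partial\bar{k}=2b+U$,
\[
\dv U=\dv\partial\bar{k}-2\dv b
=L\bar{k}-2|E|^{2}-2(m-1)\re\langle b+U,\partial u\rangle,
\]
and $L\bar{k}=\frac{2}{m}L\bar{L}u$ is real by \eqref{e1} and \eqref{c3}.
\end{proof}

These formulas yield the integrated form of the identity of \cite{JL,W2}.

\begin{theorem}
\label{id}Every positive solution of \eqref{eq} on a closed torsion-free
pseudohermitian manifold satisfies
\begin{multline}
\int_{M}\Big[(\re k)\left(|D|^{2}+|E|^{2}+Q\right)\\
+2|a|^{2}+2|b|^{2}+3|U|^{2}-4\re\langle U,a-b\rangle\Big]d\mu=0. \label{JL}
\end{multline}
\end{theorem}

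\begin{proof}
Let $I=\re\int_{M}\langle U,k\,\partial u\rangle\,d\mu$. Apply \eqref{ibp} to
the pairs $(X,v)=(a,k)$, $(b,\bar{k})$ and $(U,\bar{k}-k)$, and take real
parts. By Lemmas \ref{grad} and \ref{div} the results are
\begin{align*}
\int_{M}\left[(\re k)(|D|^{2}+Q)+\re\langle a,2a-U\rangle\right]d\mu
&=\frac{m+2}{2}I,\\
\int_{M}\left[(\re k)|E|^{2}+\re\langle b,2b+U\rangle\right]d\mu
&=-\frac{m-1}{2}I,\\
\int_{M}2\re\langle U,U-a+b\rangle\,d\mu&=-I.
\end{align*}
In the first line the terms $\pm\bar{k}\langle a,\partial u\rangle$ have
cancelled. In the third, $(k-\bar{k})\dv U$ has dropped out because it is
imaginary. The first two lines add up to $\frac{3}{2}I$, and substituting the
value of $I$ from the third gives \eqref{JL}.
\end{proof}

\begin{remark}
If we use the product rule in place of \eqref{ibp}, the same three lines show
that the integrand of \eqref{JL} equals $\re\dv(\bar{k}a+kb+3iu_{0}U)$. This
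pointwise statement needs neither compactness nor a sign for $\kappa$. For
$\kappa=1$ it is the divergence formula of \cite{W2}. For $\kappa=0$ on the
Heisenberg group it is, up to normalization, formula (4.2) of \cite{JL}.
\end{remark}

\section{The uniqueness theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses give $0<\kappa\leq1$ and
\begin{equation}
Q\geq\frac{m+1}{2}(1-\kappa)|\partial u|^{2}\geq0. \label{Q}
\end{equation}
We have $\re k\geq|\partial u|^{2}+\kappa/2$, while $|a|\leq|D||\partial u|$
and $|b|\leq|E||\partial u|$. So the integrand of \eqref{JL} is at least
\[
\frac{\kappa}{2}\left(|D|^{2}+|E|^{2}+Q\right)
+3\left|a-\tfrac{2}{3}U\right|^{2}+3\left|b+\tfrac{2}{3}U\right|^{2}
+\tfrac{1}{3}|U|^{2}.
\]
Hence $D$, $E$, $Q$ and $U$ vanish. Since $u$ is not constant, \eqref{Q} forces
$\kappa=1$, that is, $\lambda=m^{2}/4$.

Lemma \ref{grad} now reads $\partial\bar{k}=0$ and $\partial(\phi k)=0$. The
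positive function $c=\phi|k|^{2}$ therefore satisfies $\partial c=0$, so it is
a constant. Moreover $h=\phi\bar{k}$ satisfies
\[
h_{\bar{\alpha}}=0,\qquad h_{\alpha}=hu_{\alpha},\qquad
h_{\alpha\beta}=hD_{\alpha\beta}=0.
\]
By \eqref{c0} and \eqref{e1},
\[
imh_{0}=h_{\alpha\bar{\alpha}}=h\,Lu=\frac{m}{2}(c-h).
\]
Thus $F=h-c$ solves \eqref{lin}. It is not identically zero, because
$\phi=|h|^{2}/c$ is not constant. By Lemma \ref{sphere}, $(M,\theta)$ is the
standard sphere and
\[
h=c+\rho\,z\cdot\bar{\xi},\qquad
\phi=c^{-1}\left|c+\rho\,z\cdot\bar{\xi}\right|^{2}
\]
with $\rho>0$. At the maximum point $z=\xi$ of $\phi$ we have $du=0$, so
$2h=1+\phi$ there by the definition of $k$. This reads
$2c(c+\rho)=c+(c+\rho)^{2}$, or $\rho^{2}=c(c-1)$. Hence $c=\cosh^{2}t$ and
$\rho=\cosh t\sinh t$ for some $t>0$, and
$f=(m/2)^{m}\phi^{-m/2}=f_{t,\xi}$.
\end{proof}

\section{An open problem}

Wang \cite{W2} conjectured that, under the same geometric hypotheses, positive
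solutions of $-\Delta_{b}f+\lambda f=f^{q}$ are constant when $1<q<(m+2)/m$ and
$0<\lambda(q-1)\leq m/2$. Ma, Ou and Wu \cite{MOW} proved this by means of
several new divergence identities. The argument above is tied to the critical
exponent, since for other values of $q$ both \eqref{e2} and Lemma \ref{grad}
acquire extra terms. We do not know whether the subcritical theorem has a proof
of comparable length.

\end{document}
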